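\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\tO}{\widetilde O}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator*{\argmax}{arg\,max}
\allowdisplaybreaks

\title[Optimal speed-up in the volume-preserving MBO scheme]{The optimal speed-up in a typical iteration of the volume-preserving MBO scheme}
\author{Claude}
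\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the cost of the volume-preserving MBO scheme for clustering $N$ data points with time step $h$. Kr\"amer and Laux showed under the manifold assumption that a typical iteration needs $O(\sqrt h\,N)$ passes of their order statistic algorithm and relabels $O(\sqrt h\,N)$ points. In the same setting we replace $\sqrt h$ by $h$ in both bounds, up to a power of $|\log h|$, and we show that this exponent is optimal. For the average over all iterations, including the exceptional ones, we obtain the exponent $\min\{1,\frac12+\frac1d\}$, where $d$ is the dimension of the manifold. The results hold for any number of clusters and through singularities. The proof rests on a positive stress tensor for the thresholding energy and on a discrete monotonicity formula.

\medskip
\noindent\textbf{Keywords:} Clustering, MBO scheme, mean curvature flow, monotonicity formula.

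\medskip
\noindent\textbf{Mathematical Subject Classification (MSC2020):} 68Q25; 53E10 (Primary); 58J35; 49Q20 (Secondary).
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
The scheme of Merriman, Bence, and Osher \cite{MBO}, carried over to graphs in \cite{MKB}, improves a clustering by diffusing the labels and then giving each point its strongest label. To keep clusters from disappearing one prescribes their sizes \cite{JME}. The thresholding step then becomes an assignment problem.

Kr\"amer and Laux \cite{KL} solve this problem exactly by an algorithm that corrects the cluster sizes one point at a time. Their main theorem says that within the MBO scheme, the algorithm typically beats its worst case by a factor $\sqrt h$. This factor is the width of the layer in which the diffused labels are mixed. However, the scheme approximates volume-preserving mean curvature flow, and a smoothly moving interface travels only a distance of order $h$ per step. One may therefore hope that only a small part of the layer causes any work.

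\subsection{Our New Estimate}
We confirm this without assuming that the interfaces are smooth. Up to logarithms, a typical iteration needs only $hN$ corrections and changes only $hN$ labels. The second bound holds for every exact solver. It speeds up the diffusion step, which is the more expensive half of an iteration.

\subsection{Estimating the Computational Complexity Via a Stress Tensor}
The task is to show that the diffused labels cross the decision boundary with a definite slope, outside a set of volume about $h$. We do this in three steps.
\begin{enumerate}
\item We construct a positive semidefinite stress tensor $S$ for the thresholding energy. Its smallest eigenvalue $\lambda$ measures how far the clustering is from a single flat interface. Moreover, $\lambda^2$ is controlled pointwise by
\begin{equation}\label{eq:Q}
Q(S):=\frac{(\tr S)^2}{d-1}-|S|^2 .
\end{equation}
\item We bound the integral of $Q(S)$ by the first variation of the energy times the largest density ratio of the interface.
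\item We bound the density ratios by a discrete monotonicity formula. Its error term is controlled by Step 2, and the two estimates close with a logarithmic loss.
\end{enumerate}

\subsection{Context}
The variational structure of the scheme is due to Esedo\=glu and Otto \cite{EO}. The convergence proofs of Laux--Otto \cite{LO}, Laux--Swartz \cite{LS} and, in our setting, Kr\"amer \cite{K} control the interfaces by assuming that the energies converge. We make no such assumption. We do use the $L^2$-estimate for the Lagrange multipliers from \cite{KL}, which extends that of \cite{LS}.

Several of our ingredients have precedents. We start from the Irving--Kirkwood stress of a pair interaction \cite{IK}. Its positivity comes from the triangle inequality, which also underlies the approximate monotonicity in \cite{EO}. The form $Q$ goes back to Tartar \cite{Ta}, and Step 2 is in the spirit of Serre's compensated integrability \cite{Se}. Step 3 is modeled on Huisken's formula \cite{Hu}. For Allen--Cahn equations, the interplay of that formula with a discrepancy term was developed by Ilmanen \cite{Il} and Takasao--Tonegawa \cite{TT}, and recently for a system by Laux--Takasao \cite{LT}.

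For a fixed number of clusters, the assignment problem by itself can be solved in expected linear time, as shown by Tokuyama and Nakano \cite{TN}. Our estimates do not lower the cost of reading the input. They concern the main loop of the algorithm of \cite{KL} and the diffusion step.

\section{Main Results}

\subsection{The Scheme and Its Cost}
A \emph{clustering} is a map into the standard basis $\{e_1,\dots,e_P\}$ of $\R^P$. Given data $X_N$, a graph Laplacian $\Delta_N$ and cluster sizes $V_N$, the scheme sets $u_N^\ell=e^{-h\Delta_N}\chi_N^\ell$ and
\begin{equation}\label{eq:scheme}
\chi_N^\ell(x)\in\argmax_{e\in\{e_1,\dots,e_P\}}e\cdot\big(u_N^{\ell-1}(x)-m_N^\ell\big),
\qquad \sum_{x\in X_N}\chi_N^\ell(x)=V_N .
\end{equation}
The vector $m_N^\ell$ is called the order statistic. We normalize its entries to have sum zero, so that the center of the simplex corresponds to $m=0$.

Algorithm 1 of \cite{KL} starts from a guess $m$ and computes the induced clustering $\chi^m$ in time $O(NP)$. It then makes
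\[
K_\ell:=\frac12\sum_{i=1}^P\Big|\sum_{x\in X_N}\chi_i^m(x)-V_{N,i}\Big|
\]
passes through its main loop, each of cost $O(P^2(P+\log N))$; see \cite[Theorem 3]{KL}. As there, the guess is either $m=0$ or $m=m_N^{\ell-1}$. We also count the relabeled points,
\[
J_\ell:=\#\{x\in X_N:\chi_N^\ell(x)\ne\chi_N^{\ell-1}(x)\}.
\]
Once the matrix $e^{-h\Delta_N}$ is stored, updating $u_N^{\ell-1}$ to $u_N^\ell$ costs $O(NJ_\ell)$.

\subsection{Efficiency Analysis}
Theorem 6 and Lemma 15 of \cite{KL} bound these two quantities by $O(\sqrt h\,N)$ on average. We prove the following.

\begin{theorem*}[Informal version of Theorem \ref{thm:main}]
Under the manifold assumption, for small $h$ and large $N$, a typical iteration satisfies $K_\ell+J_\ell\le h|\log h|^CN$. The main loop then costs $O(h|\log h|^CN\log N)$, and the whole iteration, including exact diffusion, costs $O(h|\log h|^CN^2)$.
\end{theorem*}

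The exponent of $h$ in the bound on $K_\ell+J_\ell$ is optimal in every dimension. Our bound for the accumulated cost improves on \cite{KL} by a power of $h$ in every dimension and has the optimal exponent for $d\le2$. Whether the accumulated cost also has exponent $1$ for $d\ge3$ remains open. We do not track the power of the logarithm or the dependence on $P$. As in \cite{KL}, the required size of $N$ is not quantified.

Section \ref{sec:analysis} states the theorem and reduces it to a margin estimate for the mean-field scheme. Section \ref{sec:margin} proves that estimate.

\section{Improved Running Time Analysis}\label{sec:analysis}

We work in the setting of \cite[Assumption 1]{KL}.

\begin{assumption}\label{ass}\
\begin{itemize}
\item The data are i.i.d.\ samples of a probability measure $\mu=\rho\,\mathrm{Vol}$ on a closed, connected, smooth $d$-dimensional manifold $M\subset\R^D$, with $\rho$ smooth and positive.
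\item The graph weights come from a non-increasing, exponentially decaying radial profile that is positive and continuous at zero. Their length scale satisfies $r_N\to0$ and $Nr_N^d/\log N\to\infty$. The graph Laplacian is scaled as in \cite{KL}, with limit the weighted Laplacian $\Delta_\mu\ge0$.
\item The initial clusterings $\chi_N^0$ have sizes $V_N$, where $V_N/N\to V$ and all $V_i>0$. They converge weakly in $TL^2$ to a clustering $\chi^0$ of finite perimeter.
\end{itemize}
\end{assumption}

Weak or strong $TL^2$ convergence means weak or strong convergence in $L^2(\mu)$ after composition with maps $T_N$ that push $\mu$ to the empirical measure and satisfy $\int\dist^2(T_Nx,x)\,d\mu\to0$. We fix a time horizon $T$ and let $L=\lfloor T/h\rfloor$. Constants may depend on $M,\rho,P,\chi^0$ and $T$.

\begin{theorem}[Improved efficiency analysis]\label{thm:main}
Under Assumption \ref{ass} there are $C,h_0>0$ such that for every $h<h_0$, almost surely, the following holds for all sufficiently large $N$.
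\begin{itemize}
\item[(i)] All but at most $L/|\log h|$ of the iterations $\ell\le L$ satisfy
\[
K_\ell+J_\ell\le h\,|\log h|^C N .
\]
\item[(ii)] The average over all iterations satisfies
\[
\frac1L\sum_{\ell=1}^L(K_\ell+J_\ell)\le h^{\min\{1,\frac12+\frac1d\}}|\log h|^CN .
\]
\end{itemize}
Conversely, for every $d$ and $T$ there is an example in which, with the guess $m=0$, both $K_\ell$ and $J_\ell$ are at least $hN/C$ in every iteration.
\end{theorem}

The \emph{mean-field scheme} is \eqref{eq:scheme} on $M$, with $u^\ell=e^{-h\Delta_\mu}\chi^\ell$ and the constraint $\int\chi^\ell d\mu=V$. Its energy is
\[
E_h(\chi)=\frac1{\sqrt h}\int_M\big(1-\chi\cdot e^{-h\Delta_\mu}\chi\big)\,d\mu .
\]
We use two known results.
\begin{itemize}
\item[(A)] Almost surely, weak $TL^2$ convergence $v_N\rightharpoonup v$ implies strong $TL^2$ convergence $e^{-h\Delta_N}v_N\to e^{-h\Delta_\mu}v$. See \cite{LL,UL} and \cite[Theorem 8]{KL}.
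\item[(B)] For small $h$ we have $E_h(\chi^0)\le C$, and the mean-field scheme satisfies $\sum_{\ell\le L}|m^\ell|^2\le C$. See \cite[Remark 1 and Proposition 2]{KL}.
\end{itemize}
Put $\delta^\ell=\chi^\ell-\chi^{\ell-1}$. Since $\int\delta^\ell d\mu=0$, expanding the energy gives
\begin{equation}\label{eq:diss}
\sqrt h\big(E_h(\chi^{\ell-1})-E_h(\chi^\ell)\big)
=\int|e^{-\frac h2\Delta_\mu}\delta^\ell|^2d\mu+2\int\delta^\ell\cdot(u^{\ell-1}-m^\ell)\,d\mu .
\end{equation}
Both integrands are nonnegative. Hence
\begin{equation}\label{eq:gamma}
\gamma_\ell:=\sqrt h+|m^\ell|+\big(E_h(\chi^{\ell-1})-E_h(\chi^\ell)\big)^{1/2}
\quad\text{satisfies}\quad\sum_{\ell\le L}\gamma_\ell^2\le C .
\end{equation}

The proof of Theorem \ref{thm:main} has two components. The first is a strong form of \cite[Proposition 3]{KL}.

\begin{proposition}[Convergence of the scheme]\label{prop:conv}
Fix $h$. Almost surely, every sequence $N\to\infty$ has a subsequence along which $m_N^\ell\to m^\ell$, and $\chi_N^\ell\to\chi^\ell$, $u_N^\ell\to u^\ell$ strongly in $TL^2$, for all $\ell\le L$. The limit solves the mean-field scheme.
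\end{proposition}

The second is our main estimate. Let $\gap u$ be the difference between the two largest entries of $u\in\R^P$.

\begin{proposition}[Margin estimate]\label{prop:margin}
Let $d\ge2$ and let $h$ be small. For every solution of the mean-field scheme, $\{1,\dots,L\}$ can be split into at most $|\log h|^C$ intervals with the following property. If $\ell$ is the $k_\ell$-th element of its interval and $0\le s\le\frac12$, then
\[
\mu\{\gap u^\ell\le s\}\le C\sqrt h\,\min\Big\{1,\ s+|\log h|^C(k_\ell h)^{-\frac{d-1}2}\gamma_\ell\Big\}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main} (i) and (ii)]
After enlarging $C$, it suffices to bound the upper limits along the subsequences of Proposition \ref{prop:conv}. If $d=1$, we regard the mean-field solution as a solution on $M\times S^1$. So we may assume $d\ge2$.

Let $\bar\gamma_\ell=\gamma_{\ell-1}+\gamma_\ell$. By \eqref{eq:gamma}, only $O(1)$ iterations have $\ell=1$ or $\bar\gamma_\ell>\frac16$. For these we use $K_\ell+J_\ell\le2N$.

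Consider any other iteration. The number $K_\ell$ is at most the number of points that $\chi^m$ and $\chi_N^\ell$ label differently. At such points $\gap u_N^{\ell-1}\le2\max\{|m_N^{\ell-1}|,|m_N^\ell|\}$. Moreover, $J_\ell/N\to\mu\{\delta^\ell\ne0\}$. Where $\delta^\ell\neq0$ and $\gap u^{\ell-1}>3\bar\gamma_\ell$, the last integrand in \eqref{eq:diss} is at least $\gamma_\ell$. Therefore
\begin{align*}
\limsup_{N\to\infty}\frac{K_\ell+J_\ell}N
&\le2\mu\{\gap u^{\ell-1}\le3\bar\gamma_\ell\}+\sqrt h\,\gamma_\ell\\
&\le C\sqrt h\min\Big\{1,\ |\log h|^C(k_{\ell-1}h)^{-\frac{d-1}2}\bar\gamma_\ell\Big\}.
\end{align*}
For any $\tau\in[h,1]$, at most $|\log h|^C\tau/h$ iterations have $k_{\ell-1}h\le\tau$.

For (i), take $\tau=|\log h|^{-C-2}$ and discard these iterations. Discard also the $O(L/|\log h|^2)$ iterations with $\bar\gamma_\ell>\sqrt h\,|\log h|$. The remaining ones satisfy the claim.

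For (ii), the iterations with $k_{\ell-1}h\le\tau$ contribute at most $|\log h|^C\tau/\sqrt h$ to the sum. By \eqref{eq:gamma} and the Cauchy--Schwarz inequality, the others contribute at most
\[
|\log h|^C\Big(h\sum_{\tau<kh\le T}(kh)^{1-d}\Big)^{1/2}\le|\log h|^{C+1}\tau^{1-\frac d2}.
\]
Choose $\tau=h^{1/d}$ and divide by $L$.
\end{proof}

\subsection{Convergence to the Mean-Field Scheme}
\begin{proof}[Proof of Proposition \ref{prop:conv}]
We argue by induction on $\ell$. By (A), $u_N^{\ell-1}\to u^{\ell-1}$ strongly. As no cluster is empty, the entries of $m_N^\ell$ differ by at most $1$, so a subsequence converges. It remains to show that ties in $u^{\ell-1}-m^\ell$ occur only on a null set. Then the labels converge in measure and the constraint passes to the limit.

Suppose that $g=u_i^{\ell-1}-u_j^{\ell-1}-m_i^\ell+m_j^\ell$ vanishes on a set of positive measure, where $i\ne j$. Then $g$ vanishes to infinite order at a density point $x_0$ of this set. Since $g$ lies in the range of $e^{-h\Delta_\mu}$, the function $\tilde g(\cdot,s)=\cosh(s\sqrt{\Delta_\mu})g$ is smooth on $M\times\R$. It is even in $s$ and solves the elliptic equation $\partial_s^2\tilde g=\Delta_\mu\tilde g$, so it vanishes to infinite order at $(x_0,0)$. Strong unique continuation \cite{Ar} gives $g\equiv0$. As the semigroup is injective, $\chi_i^{\ell-1}-\chi_j^{\ell-1}$ is constant. This contradicts $V_i,V_j>0$.
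\end{proof}

\subsection{Optimality of the Exponent}
\begin{proof}[Proof of the lower bound in Theorem \ref{thm:main}]
Let $P=2$, let $M$ be a sufficiently long flat torus, and let the first cluster be a slab $\{a<x_1<b\}$. Choose $\rho=\rho(x_1)$ constant within distance $T+1$ of $a$ and proportional to $e^{x_1}$ within distance $T+1$ of $b$. Let $\Psi$ be the standard normal distribution function. Near the two faces, $u_1$ equals
\[
\Psi\big((x_1-a)/\sqrt{2h}\big)\qquad\text{and}\qquad\Psi\big((b-h-x_1)/\sqrt{2h}\big),
\]
up to errors that are exponentially small in $C^1$. Up to such errors, thresholding at $\Psi(-s/\sqrt{2h})$ with $0\le s\le h$ gives the slab $\{a-s<x_1<b-h+s\}$.

The guess $m=0$ corresponds to $s=0$ and loses a volume of order $h$. The constraint selects some $s\in[h/C,h]$. The faces move by at most $h$ per step, so the same description holds for all $\ell\le L$. Proposition \ref{prop:conv} transfers both lower bounds to large $N$.
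\end{proof}

\section{The Margin Estimate}\label{sec:margin}

From now on $d\ge2$. We set
\[
\eps=\sqrt{2h},\qquad\omega=\log(1/\eps),\qquad R=\omega^{d+3},\qquad\bar R=\omega^2R,
\]
and we \emph{measure lengths in units of $\eps$}. The curvature of $M$ is then $O(\eps^2)$, and its diameter and injectivity radius are of order $1/\eps$. Unless another measure is shown, integrals and $|\cdot|$ refer to the rescaled volume. We put $\nu=\eps^{-d}\mu$.

A quantity is \emph{negligible} if it is $O(\eps^k)$ for every $k$. An example is the tail of a Gaussian beyond $\omega$ standard deviations. All volumes and the number of iterations are polynomial in $1/\eps$, so \emph{we suppress negligible additive errors throughout}. We write $X\lesssim Y$ for $X\le CY$ and $X\lessapprox Y$ for $X\le\omega^CY$. The symbol $\tO(Y)$ denotes a term of absolute value $\lessapprox Y$.

Let $\cP_t=e^{-th\Delta_\mu}$, with kernel $p_t$ relative to $\nu$. For $\frac14\le t\le2$ we use the Gaussian bounds $p_t+|\nabla p_t|\lesssim e^{-\dist^2/C}$ and the short-time expansion \cite[Theorem 2.30]{BGV}. The latter says that, up to an error that is negligible with its derivatives,
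\begin{equation}\label{eq:kernel}
p_t(x,y)=(2\pi t)^{-d/2}e^{-\dist^2(x,y)/2t}\,\Upsilon(th,x,y).
\end{equation}
Here $\Upsilon$ is a fixed smooth function on the unscaled manifold, supported near the diagonal, with $\Upsilon(0,x,x)=1/\rho(x)$. In particular, the rescaled gradients of $\Upsilon$ and $\rho$ are $O(\eps)$.

For a clustering $\chi$ let $c(x,y)=1-\chi(x)\cdot\chi(y)$. This is the indicator that $x$ and $y$ have different labels, and it satisfies the triangle inequality. Write $c^\ell$ when $\chi=\chi^\ell$. We have
\begin{equation}\label{eq:layer}
\iint p_1c^\ell\,d\nu\,d\nu\lesssim\eps^{1-d},\qquad\text{and}\qquad
\iint_{B_C(x)^2}c^\ell\gtrsim1\quad\text{if }\max_iu_i^\ell(x)\le\tfrac34 .
\end{equation}
The first bound is $E_h(\chi^\ell)\le C$. For the second, note that $\int p_1(\cdot,y)c^\ell(\cdot,y)\,d\nu(y)=1-\chi^\ell\cdot u^\ell\ge\frac18$ on $B_{1/C}(x)$, and cut off the tail of $p_1$.

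Define the layer $\Gamma_\ell=\{\max_iu_i^{\ell-1}\le\frac35\}$, its $\bar R$-neighborhood $\cN_\ell$, and
\[
\Theta_\ell=1+\sup_{x\in M,\ r\ge1}\frac{|\cN_\ell\cap B_r(x)|}{r^{d-1}},
\qquad f_\ell(w)=\|\cP_{3/4}\delta^\ell\|_{L^2(B_{2\bar R}(w))} .
\]
If $|m^\ell|\le\frac1{10}$, then $\chi^\ell$ is locally constant outside $\Gamma_\ell$. By \eqref{eq:layer}, \eqref{eq:diss} and the Gaussian bounds,
\begin{equation}\label{eq:basic}
|\cN_\ell|\lessapprox\eps^{1-d},\qquad
\int f_\ell^2\lessapprox\eps^{1-d}\gamma_\ell^2,\qquad
\|u^\ell-u^{\ell-1}\|_{C^1(B_{\bar R}(w))}\lesssim f_\ell(w).
\end{equation}

Below we construct the stress tensor of $\chi^\ell$ and denote its smallest eigenvalue by $\lambda_\ell$. Proposition \ref{prop:margin} follows from the next three statements.

\begin{proposition}[Non-degeneracy]\label{prop:slope}
There is $c_0>0$ such that $\lambda_\ell(w)\le c_0R^{-d}$ and $\gap u^\ell(w)\le\frac12$ imply $|B_1(w)\cap\{\gap u^\ell\le s\}|\lesssim s$ for all $s\ge0$.
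\end{proposition}

\begin{proposition}[$L^2$-estimate on the smallest eigenvalue]\label{prop:excess}
If $|m^\ell|\le\frac1{10}$, then for every ball $B_r$ with $1\le r\lesssim1/\eps$,
\[
\int_{B_r}\lambda_\ell^2\lessapprox\Theta_\ell\int_{\cN_\ell\cap B_{2r}}\Big(\frac1r+|m^\ell|+f_\ell\Big).
\]
\end{proposition}

\begin{proposition}[Density bound]\label{prop:density}
There is a constant $A$ with the following property. If $\mathcal I$ is an interval with $\sum_{\ell\in\mathcal I}\gamma_\ell^2\le\omega^{-2A}$ and $\ell$ is its $k_\ell$-th element, then $\Theta_\ell\lessapprox(k_\ell h)^{-(d-1)/2}$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:margin}]
Split $\{1,\dots,L\}$ greedily into singletons and maximal intervals as in Proposition \ref{prop:density}. By \eqref{eq:gamma} there are $O(\omega^{2A})$ pieces. By \eqref{eq:basic}, the density bound also holds for the singletons.

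If $\gap u^\ell\le\frac12$, then $\max_iu^\ell_i\le\frac34$. So by \eqref{eq:layer}, any $1$-separated subset of $\{\gap u^\ell\le\frac12\}$ has $O(\eps^{1-d})$ points. This gives the bound $C\sqrt h$, which also settles the case $|m^\ell|>\frac1{10}$.

Otherwise, cover the part of $\{\gap u^\ell\le s\}$ where $\lambda_\ell\le c_0R^{-d}$ by unit balls around a maximal $1$-separated subset. By Proposition \ref{prop:slope}, this part has volume $O(s\eps^{1-d})$. By Chebyshev's inequality, Proposition \ref{prop:excess} with $B_r=M$, and \eqref{eq:basic}, the rest has volume $\lessapprox\Theta_\ell\gamma_\ell\eps^{1-d}$. Multiply by $\eps^d$ and insert the density bound.
\end{proof}

\subsection{The Stress Tensor in Euclidean Space}
Let $\chi$ be any clustering of $\R^d$. We write $G_t$ for the Gaussian with covariance $t\,\Id$ and for convolution with it. For $w\in\R^d$, take independent random variables $X\sim N(w,R^2\Id)$, $Z\sim N(0,\Id)$ and $\theta$ uniform in $[0,1]$. Let $\zeta$ be the density of $X$, and put $Y_1=X-\theta Z$ and $Y_2=X+(1-\theta)Z$. With $\nabla^s$ the symmetrized gradient, we define the following bounded functions of $w$:
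\begin{align*}
S^0&=\E\big[2c(X,X+Z)\Id-c(Y_1,Y_2)Z\otimes Z\big],& b&=-2\E\big[\theta\,c(X,X+\theta Z)Z\big],\\
F&=\E\big[2c(X,X+Z)-c(Y_1,Y_2)\big]+\Div b,& S&=S^0+(\Div b)\Id-\nabla^sb .
\end{align*}
The correction $S-S^0$ vanishes when tested against Hessians, and it makes $S$ positive. To see the latter, set
\[
\mathsf t=c(Y_1,X)+c(X,Y_2)-c(Y_1,Y_2)\ge0,\qquad
H(v,v)=2\E\big[\theta^2\,\partial_v\chi(X)\cdot\partial_v\chi(X+\theta Z)\big],
\]
where $H$ is a symmetric matrix. Derivatives of $\chi$ are distributional. The identities below are quadratic in $\chi$ and are justified by mollification.

\begin{lemma}\label{lem:id}
We have
\begin{align}
\Div S^0&=2\sum_i\int\chi_i\nabla(\zeta\,G_1\chi_i),\label{eq:div}\\
S&=\E[\mathsf t\,Z\otimes Z]+(\tr H)\Id-H.\label{eq:dec}
\end{align}
\end{lemma}

\begin{proof}
The first term of $S^0$ has divergence $2\int(\chi\cdot G_1\chi)\nabla\zeta$. Translating $w$ in the direction $Z$ acts on $c(Y_1,Y_2)$ as $-\partial_\theta$. So the second term has divergence
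\[
\E\big[Z\big(c(X-Z,X)-c(X,X+Z)\big)\big]=2\sum_i\int\zeta\chi_i\nabla G_1\chi_i .
\]
This proves \eqref{eq:div}.

Let $\mathcal K=\int_0^1\theta^2G_{\theta^2}\,d\theta$ and $\Delta=\tr\nabla^2$. For bounded $g$ and fixed $\theta$,
\[
\E[g(x+\theta Z)Z\otimes Z]=(\Id+\theta^2\nabla^2)G_{\theta^2}g(x),\qquad
\partial_\theta(\theta G_{\theta^2})=(1+\theta^2\Delta)G_{\theta^2}.
\]
Together with the definition of $\mathsf t$, these give
\begin{align*}
S^0-\E[\mathsf t\,Z\otimes Z]&=2\E\big[c(X,X+Z)\Id-c(X,X+\theta Z)Z\otimes Z\big]\\
&=-2\sum_i\int\zeta\chi_i(\Id\,\Delta-\nabla^2)\mathcal K\chi_i .
\end{align*}
On the other hand $b=2\sum_i\int\zeta\chi_i\nabla\mathcal K\chi_i$, so that $\nabla^sb=H+2\sum_i\int\zeta\chi_i\nabla^2\mathcal K\chi_i$. Substituting into the definition of $S$ proves \eqref{eq:dec}.
\end{proof}

For a unit vector $n$ we define the excess density
\[
\mathsf e_n(x)=\E\big[(Z\cdot n)^2\,\mathsf t\ \big|\ X=x\big]+|\nabla_{n^\perp}G_{1/2}\chi(x)|^2 .
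\]

\begin{lemma}[Positivity]\label{lem:pos}
Fix $w$. Let $\lambda$ be the smallest eigenvalue of $S$, and let $a$ be the probability that $\chi$ is not a.e.\ constant on $B_\omega(X)$. Then:
\begin{itemize}
\item[(i)] $S(n,n)\ge\frac12\int\zeta\,\mathsf e_n\ge0$ for every unit vector $n$;
\item[(ii)] $\tr S\ge(d-1)F-C\sqrt\lambda$;
\item[(iii)] if $a\le\omega^{d+1}\tr S$, then $Q(S)\ge\lambda^2/6$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\beta=\omega^2/R$. For a unit vector $v$ let
\[
I_t(v)=\int\zeta\,|\partial_vG_t\chi|^2,\qquad\bar I(v)=2\int_0^1\theta^2I_{\theta^2/2}(v)\,d\theta .
\]

\emph{Step 1: Comparison of Gaussians.} For $t\in(0,1]$ and $\vartheta\in[0,1]$, let $U_1=X-\vartheta\sqrt tZ$ and $U_2=U_1+\sqrt tZ$. We claim that
\begin{align}
\E[\partial_v\chi(U_1)\cdot\partial_v\chi(U_2)]&=I_{t/2}(v)+O\big(\beta I_{t/4}(v)\big),\label{eq:cmp1}\\
\big|\nabla_w\E[\partial_v\chi(U_1)\cdot\chi(U_2)]\big|&\lesssim\beta\sqrt{aI_{t/4}(v)} .\label{eq:cmp2}
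\end{align}
By symmetry, $U_1$ and $U_2$ may be exchanged. The errors suppressed in this step are negligible multiples of $1/t$. They are harmless because small values of $t=\theta^2$ always carry the weight $\theta^2$.

Subtracting $\frac t4\Id$ from the covariance of $(U_1,U_2)$ gives
\[
\E[g_1(U_1)g_2(U_2)]=\iint\tilde\zeta(x,y)\,G_{t/2}(y-x)\,G_{t/4}g_1(x)\,G_{t/4}g_2(y)\,dx\,dy .
\]
Here $\tilde\zeta$ is a Gaussian density with mean $w$ and variance $R^2+O(1)$, evaluated at $x+(2\vartheta-\frac12)(y-x)$. The integral $\int\zeta\,G_{t/2}g_1\,G_{t/2}g_2$ has the same form, with evaluation at $(x+y)/2$. We may restrict to $|x-w|\le\omega R$ and $|x-y|\le\omega$. There, both versions of $\tilde\zeta$, as well as $\zeta(y)$, equal $(1+O(\beta))\zeta(x)$, and $|\nabla_w\tilde\zeta|\lesssim\beta\zeta(x)$. The Cauchy--Schwarz inequality now gives \eqref{eq:cmp1}. It also gives \eqref{eq:cmp2}, since $\partial_vG_{t/4}\chi(x)$ is negligible when $\chi$ is constant on $B_\omega(x)$.

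The same observations and Jensen's inequality give $I_t\lesssim a/t$ and $I_{t'}\le(1+C\beta)I_t$ for $t\le t'\le1$. Using also the substitution $\theta\mapsto\sqrt2\theta$, we obtain
\begin{equation}\label{eq:Ibar}
I_{1/2}\le\big(\tfrac32+C\beta\big)\bar I,\qquad
I_{1/4}+\int_0^1\theta^2I_{\theta^2/4}\,d\theta\lesssim\bar I,\qquad
H(v,v)=(1+O(\beta))\bar I(v).
\end{equation}

\emph{Step 2: Lower bound.} For any orthonormal basis $n,v_2,\dots,v_d$, \eqref{eq:dec} and \eqref{eq:Ibar} give
\begin{equation}\label{eq:lower}
S(n,n)\ge\E[(Z\cdot n)^2\mathsf t]+(1-C\beta)\sum_{k\ge2}\bar I(v_k)
\ge\E[(Z\cdot n)^2\mathsf t]+\frac58\sum_{k\ge2}I_{1/2}(v_k).
\end{equation}
This proves (i).

\emph{Step 3: A second representation.} By definition,
\[
S(v,v)=F-\E\big[((Z\cdot v)^2-1)c(Y_1,Y_2)\big]-\partial_v(b\cdot v).
\]
We integrate by parts twice in $Z$. Let $\partial_1,\partial_2$ be the derivatives in direction $v$ on the two factors of $\chi(Y_1)\cdot\chi(Y_2)$. Then
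\[
\big(-\theta\partial_1+(1-\theta)\partial_2\big)^2=-\partial_1\partial_2+(\partial_1+\partial_2)\big(\theta^2\partial_1+(1-\theta)^2\partial_2\big),
\]
and $\partial_1+\partial_2$ is a derivative in $w$. Apply \eqref{eq:cmp1} and \eqref{eq:cmp2} with $t=1$ to these two terms. Apply \eqref{eq:cmp2} with $t=\theta^2$ to $b\cdot v=2\E[\theta^2\chi(X)\cdot\partial_v\chi(X+\theta Z)]$. By \eqref{eq:Ibar} the result is
\begin{equation}\label{eq:second}
S(v,v)=F-I_{1/2}(v)+O\Big(\beta\sqrt{a\bar I(v)}\Big).
\end{equation}

\emph{Step 4: Conclusion.} Choose the basis to consist of eigenvectors, with eigenvalues $\lambda\le\tau_2\le\dots\le\tau_d$. By \eqref{eq:lower} and \eqref{eq:second},
\[
\tau_k=F-s_k+z_k,\qquad s_k\ge0,\qquad\sum_ks_k\le\tfrac85\lambda,\qquad|z|^2\lesssim\beta^2a\lambda .
\]
Summing over $k$ proves (ii), since $\lambda\lesssim1$. Let $\bar\tau$ be the mean of the $\tau_k$ and $\sigma^2=\sum_k(\tau_k-\bar\tau)^2$. Then
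\[
\sigma^2=\sum_k(\bar\tau-\tau_k)(s_k-z_k)\le\tfrac85\lambda(\bar\tau-\lambda)+\sigma|z| .
\]
By Young's inequality, $\sigma^2\le\frac95\lambda(\bar\tau-\lambda)+3|z|^2$. Inserting this into \eqref{eq:Q} yields
\[
Q(S)=2\lambda\bar\tau-\frac{d-2}{d-1}\lambda^2-\sigma^2\ge\frac15\lambda\bar\tau-C\beta^2a\lambda .
\]
Since $\beta^2=\omega^{-2d-2}$ and $\tr S\le d\bar\tau$, this proves (iii).
\end{proof}

\begin{lemma}[Rigidity]\label{lem:rigid}
For every $\alpha>0$ there is $C_\alpha$ with the following property. If $\int_{B_{C_\alpha}}\mathsf e_n\le1/C_\alpha$, then $\|G_1\chi-G_1\bar\chi\|_{C^1(B_1)}\le\alpha$ for a clustering $\bar\chi$ that is constant or consists of two half-spaces. If the hypothesis holds for all $n$ in an orthonormal basis, $\bar\chi$ can be taken constant.
\end{lemma}

\begin{proof}
Otherwise take counterexamples with $C_\alpha\to\infty$. Along a subsequence the directions converge, and the clusterings converge weakly-$*$ to a simplex-valued map $\bar\chi$. Their Gaussian convolutions converge in $C^1_{\rm loc}$. The products $\chi(x)\cdot\chi(y)$ converge weakly-$*$ on $\R^{2d}$, and local integrals of the first part of $\mathsf e_n$ pair them with $L^1$ kernels. So the excess density of $\bar\chi$ vanishes, while $\mathsf t\ge0$ persists by multi-affinity.

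Hence $\bar\chi$ depends only on $x\cdot n$. As a function of this variable it satisfies
\[
1-\bar\chi(p)\cdot\bar\chi(x)-\bar\chi(p)\cdot\bar\chi(y)+\bar\chi(x)\cdot\bar\chi(y)=0
\]
for all Lebesgue points $x<p<y$. Averaging over $x,y\to p$ gives $|\bar\chi(p)|=1$, so $\bar\chi$ is a clustering. The identity then says that the middle label always equals one of the outer labels. Thus $\bar\chi$ has at most one jump. If this holds in two orthogonal directions, $\bar\chi$ is constant. In both cases we have a contradiction.
\end{proof}

\subsection{$L^2$-Estimate on the Smallest Eigenvalue}
For $w\in M$ we apply the Euclidean construction to $\chi=\chi^\ell\circ\exp_w$ at the origin of $T_wM$. This defines bounded fields $S^0,b,S,F$ and $\lambda_\ell$ on $M$. By \eqref{eq:kernel},
\begin{equation}\label{eq:freeze}
\|G_1\chi-u^\ell\circ\exp_w\|_{C^1(B_{\bar R})}\lessapprox\eps .
\end{equation}

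\begin{proof}[Proof of Proposition \ref{prop:slope}]
Since $\zeta\gtrsim R^{-d}$ on $B_R$, Lemma \ref{lem:pos}(i) gives $\int_{B_R}\mathsf e_n\lesssim c_0$ for some $n$. For small $c_0$, Lemma \ref{lem:rigid} and \eqref{eq:freeze} show that $u^\ell\circ\exp_w$ is as close as we like to some $G_1\bar\chi$ in $C^1(B_1)$. As $\gap u^\ell(w)\le\frac12$, the clustering $\bar\chi$ has two labels $e_i,e_j$, separated by a hyperplane that meets $B_1$. So on $B_1$ we have $\gap u^\ell=|u_i^\ell-u_j^\ell|$, and the derivative of $u_i^\ell-u_j^\ell$ normal to the hyperplane is bounded away from zero. Fubini's theorem gives the claim.
\end{proof}

\begin{lemma}\label{lem:mfd}
Let $|m^\ell|\le\frac1{10}$. After negligible modifications, the fields above vanish outside $\cN_\ell$, and $S^0$ and $b$ are Lipschitz. Their covariant derivatives agree with the corresponding Euclidean derivatives up to $\tO(\eps^2)$. Moreover,
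\begin{equation}\label{eq:mfd}
|\Div S^0|\lessapprox\eps+|m^\ell|+f_\ell,\qquad\lambda_\ell^2\le6Q(S)+Cf_\ell .
\end{equation}
\end{lemma}

\begin{proof}
Insert smooth radial cutoffs that keep both arguments of $c$ in $B_{\bar R}$. This changes the fields and their Euclidean derivatives negligibly, and it makes them vanish outside $\cN_\ell$.

Now move $w$ with unit velocity $v$ and transport the frame parallelly. The normal coordinates $x\in B_{\bar R}$ of a fixed point move with velocity $-v+\xi(x)$, where $|\xi|+|\nabla\xi|\lesssim\eps^2\bar R^2$ by the Jacobi equation. The term $-v$ produces the Euclidean derivative. For fixed $\theta$, the two arguments of $c$ determine $(X,Z)$, and $Z$ is a multiple of their difference. Hence $\xi$ changes $X$, $Z$ and the logarithm of the Jacobian at a rate $\tO(\eps^2)$, uniformly in $\theta$. This proves the statement on derivatives.

In normal coordinates, the Lipschitz function $\max_i(u_i^{\ell-1}-m_i^\ell)=\chi\cdot(u^{\ell-1}-m^\ell)$ has gradient $\sum_i\chi_i\nabla u_i^{\ell-1}$ almost everywhere. Therefore
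\[
\sum_i\int\chi_i\nabla\big(\zeta(u_i^{\ell-1}-m_i^\ell)\big)=0 .
\]
Subtract twice this from \eqref{eq:div}. The first bound in \eqref{eq:mfd} then follows from \eqref{eq:freeze} and \eqref{eq:basic}.

As $S$ is bounded, the second bound needs proof only when $f_\ell(w)$ is below a small constant. Suppose that $|x|\le\omega R$ and that $\chi$ is not constant on $B_\omega(x)$. Then this ball contains a point of $\exp_w^{-1}\Gamma_\ell$. At that point $\max_iG_1\chi_i\le\frac7{10}$, by \eqref{eq:freeze} and \eqref{eq:basic}. So Lemma \ref{lem:rigid} gives $\int_{B_{2\omega}(x)}\sum_k\mathsf e_{v_k}\gtrsim1$ for a fixed orthonormal basis $(v_k)$. Integrating against $\zeta(x)$ and using Lemma \ref{lem:pos}(i), we find $a\lesssim\omega^d\tr S$. Thus Lemma \ref{lem:pos}(iii) applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:excess}]
Let $\varphi$ be a cutoff for $B_r$ in $B_{2r}$ with $|\nabla\varphi|\lesssim1/r$. Put $\Omega=\cN_\ell\cap B_{2r}$ and
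\[
U=\varphi S^0+\Div(\varphi b)\Id-\nabla^s(\varphi b).
\]
By Lemma \ref{lem:mfd}, $U$ is bounded, vanishes outside $\Omega$, and equals $\varphi S+\tO(1/r)$. By \eqref{eq:mfd}, it suffices to bound $\int Q(U)$ from above.

Let $\phi\in W^{2,2}(M)$ have mean zero and solve $\Delta\phi=\tr U-|M|^{-1}\int\tr U$, where $\Delta=\tr\nabla^2$ is unweighted. The gradient of the Green function is $O(\dist^{1-d})$ by \cite[Theorem 4.13]{Au}, and this bound is scale invariant. Summing over dyadic annuli gives
\[
\|\nabla\phi\|_\infty\lesssim\omega\Theta_\ell,\qquad\|\phi\|_\infty\lesssim\omega\Theta_\ell/\eps .
\]
We expand the inequality
\[
0\le\int\Big|U-\frac{\Delta\phi\,\Id-\nabla^2\phi}{d-1}\Big|^2,
\]
using $\int\tr U\,\Delta\phi=\int(\Delta\phi)^2$ and Bochner's identity $\int|\nabla^2\phi|^2=\int(\Delta\phi)^2-\int\Ric(\nabla\phi,\nabla\phi)$. This yields
\[
\int Q(U)\le\frac2{d-1}\int U:\nabla^2\phi+C\eps^2\int|\nabla\phi|^2+C\eps^d|\Omega|^2 .
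\]
Since $\int|\nabla\phi|^2=-\int\phi\tr U$ and $|\Omega|\lesssim\Theta_\ell\eps^{1-d}$, the last two terms are $\lessapprox\eps\Theta_\ell|\Omega|$. Finally, integration by parts gives
\[
\int U:\nabla^2\phi=-\int\Div(\varphi S^0)\cdot\nabla\phi+\int\Ric(\varphi b,\nabla\phi).
\]
The claim follows from \eqref{eq:mfd} and $\eps\lesssim1/r$.
\end{proof}

\subsection{A Discrete Monotonicity Formula}
Fix $x_0\in M$ and let $q=\frac12\dist^2(\cdot,x_0)$. For real $j\ge2$ set $\eta_j=e^{-q/2j}$, $\kappa_j=1-\frac1{2j}$ and
\[
W_j^t(\chi)=\iint\eta_j(x)\eta_j(y)\,p_t(x,y)\,c(x,y)\,d\nu\,d\nu,\qquad
W_j=W_j^{1/\kappa_j},\qquad\cG_j=j^{-\frac{d-1}2}W_j .
\]
The quantity $\cG_j$ plays the role of the Gaussian density at scale $\sqrt j$.

\begin{lemma}[Monotonicity formula]\label{lem:mono}
There are constants $A_0,C$ with the following property. If $\ell\ge2$, $|m^{\ell-1}|,|m^\ell|\le\frac1{10}$ and $\omega^{A_0}\Theta_\ell^2\le j\le\omega^{-A_0}\eps^{-2}$, then
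\[
\cG_{j-1}(\chi^\ell)\le\cG_j(\chi^{\ell-1})
+\omega^C\Big(\Theta_\ell^{1/4}j^{-9/8}+\gamma_\ell j^{-1/2}+\gamma_\ell^2\Big)\cG_{j+1}(\chi^{\ell-2}).
\]
\end{lemma}

\begin{proof}
Write $\eta=\eta_j$, $\kappa=\kappa_j$ and $t=1/\kappa$. We may restrict all integrals to $x\in B:=B_{\omega\sqrt j}(x_0)$ and $\dist(x,y)\le\omega$. For large $A_0$, the ball $B$ lies well within the injectivity radius. On $B$, the weight $\eta$ varies by a factor $1+\tO(j^{-1/2})$ over distances $O(\bar R)$.

Let $\cN'$ be the $2\bar R$-neighborhood of $\Gamma_{\ell-1}$ and $\cV=\int_{\cN'}\eta^2d\nu$. At distance more than $C$ from $\Gamma_{\ell-1}$, the clustering $\chi^{\ell-1}$ is locally constant and the corresponding entry of $u^{\ell-1}$ exceeds $\frac35$. So $\Gamma_\ell$ and the support of $\delta^\ell$ lie within distance $C$ of $\Gamma_{\ell-1}$. Together with \eqref{eq:layer}, this gives
\begin{equation}\label{eq:V}
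\cN_\ell\subset\cN',\qquad W_j(\chi^{\ell-1})+W_{j-1}(\chi^\ell)\lesssim\cV\lessapprox W_{j+1}(\chi^{\ell-2}).
\end{equation}

\emph{Step 1: Dissipation in self-similar variables.} On $B$ define the contraction $\Phi(\exp_{x_0}z)=\exp_{x_0}(\kappa z)$, that is, $\Phi(x)=\exp_x(-\nabla q/2j)$. It moves points by $\tO(j^{-1/2})$. Outside $B$ let $\Phi$ be the identity. Put
\[
\tilde\chi=\chi^\ell\circ\Phi,\qquad\tilde\delta=\tilde\chi-\chi^{\ell-1},\qquad
\cD=\|\cP_{t/2}(\eta\tilde\delta)\|_{L^2(\nu)}^2 .
\]
Expanding the quadratic form $W_j$ gives
\begin{equation}\label{eq:expand}
W_j(\tilde\chi)+\cD=W_j(\chi^{\ell-1})-2\int\eta\,\tilde\delta\cdot\cP_t(\eta\chi^{\ell-1})\,d\nu .
\end{equation}
For $y=\exp_xz$, the curvature bound yields
\begin{align*}
q(y)&=q(x)+\nabla q(x)\cdot z+\tfrac12|z|^2+\tO(\eps^2j),\\
\dist^2(\Phi x,y)&=|z+\nabla q(x)/2j|^2+\tO(\eps^2).
\end{align*}
We complete the square in \eqref{eq:kernel}, using $|\nabla q|^2=2q$, and obtain
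\[
\eta(y)p_t(x,y)=\big(1+\tO(\eps j^{-1/2})\big)\,\kappa^{d/2}\eta(x)^\kappa\,p_1(\Phi x,y).
\]
Up to $\tO(\eps j^{-1/2})\cV$, the integral in \eqref{eq:expand} therefore equals
\[
\kappa^{d/2}\int\eta^{1+\kappa}\,\tilde\delta\cdot(u^{\ell-1}\circ\Phi)\,d\nu
\ \ge\ m^\ell\cdot\kappa^{d/2}\int\eta^{1+\kappa}\tilde\delta\,d\nu .
\]
The inequality is the thresholding rule at the point $\Phi(x)$. Both $\kappa^{d/2}\eta^\kappa$ and $\cP_{t/2}\eta$ equal $(1+\tO(j^{-1/2}))\eta$, and $\cP_{t/2}(\eta\tilde\delta)$ is negligible outside $\cN'$. Thus
\[
\Big|\kappa^{d/2}\int\eta^{1+\kappa}\tilde\delta\,d\nu\Big|
\le\Big|\int\eta\,\cP_{t/2}(\eta\tilde\delta)\,d\nu\Big|+\tO(j^{-1/2})\cV
\le\sqrt{\cV\cD}+\tO(j^{-1/2})\cV .
\]
By Young's inequality we conclude that
\begin{equation}\label{eq:step1}
W_j(\tilde\chi)+\tfrac12\cD\le W_j(\chi^{\ell-1})+\tO\big(\gamma_\ell j^{-1/2}+\gamma_\ell^2\big)\cV .
\end{equation}

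\emph{Step 2: Undoing the contraction.} In normal coordinates at $x_0$, the metric has derivatives $O(\eps^2|x|)$. So on $B$ the map $\Phi$ multiplies lengths by $\kappa(1+\tO(\eps^2))$. Since $j\kappa^2=j-1+\frac1{4j}$, we also have $\eta_{j-1}\circ\Phi=(1+\tO(j^{-2}))\eta_j$. A change of variables and \eqref{eq:kernel} give
\begin{equation}\label{eq:step2}
W_{j-1}^\kappa(\chi^\ell)=\kappa^dW_j(\tilde\chi)+\tO\big(\eps j^{-1/2}+j^{-2}\big)\cV .
\end{equation}

\emph{Step 3: Restoring the diffusion time.} Let $d\pi=\eta(x)\eta(y)\,p_1c^\ell\,d\nu\,d\nu$. We claim that, up to errors $\tO(j^{-1/2})\cV$,
\[
\int\eta^2F\,d\nu=\iint d\pi,\qquad\int\eta^2\tr S\,d\nu=\iint(2d-\dist^2)\,d\pi .
\]
Indeed, the terms with $\Div b$ are of the size of the error after an integration by parts. In the other terms, fix the two arguments of $c^\ell$ and integrate over the base point $w$ first. On balls of radius $\bar R$, the metric, $\rho$ and $\eta$ are constant up to a factor $1+\tO(j^{-1/2})$. Since $\int\zeta=1$, the claim follows from \eqref{eq:kernel}.

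For $s=1+O(1/j)$, differentiating \eqref{eq:kernel} and using Lemma \ref{lem:pos}(ii) now gives, up to the same error,
\[
2\partial_sW_{j-1}^s(\chi^\ell)=\iint(\dist^2-d)\,d\pi\le W_{j-1}(\chi^\ell)+C\int\eta^2\sqrt{\lambda_\ell} .
\]
We integrate from $\kappa$ to $1/\kappa_{j-1}$, an interval of length $1/j+O(j^{-2})$. This yields
\begin{equation}\label{eq:step3}
\kappa W_{j-1}(\chi^\ell)\le W_{j-1}^\kappa(\chi^\ell)+\frac Cj\int\eta^2\sqrt{\lambda_\ell}+\tO(j^{-3/2})\cV .
\end{equation}

\emph{Step 4: Estimate on the discrepancy.} Changing variables by $\Phi$ inside the convolution, we find
\[
\eta\,\cP_{3/4}\delta^\ell=\cP_{3/4}(\eta\tilde\delta)+\tO(j^{-1/2})\,\eta\mathbf 1_{\cN'} .
\]
As $t/2\le\frac34$, it follows that $\int\eta^2f_\ell^2\lessapprox\cD+\cV/j$.

Cover $B$ by balls of radius $\sqrt j/\omega$ whose doubles have bounded overlap. On each double, $\eta$ varies by a bounded factor. Proposition \ref{prop:excess} and the Cauchy--Schwarz inequality give
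\[
\int\eta^2\lambda_\ell^2\lessapprox\Theta_\ell\big((j^{-1/2}+\gamma_\ell)\cV+\sqrt{\cV\cD}\big)
\lesssim\Theta_\ell j^{-1/2}\big(\cV+j\gamma_\ell^2\cV+j\cD\big).
\]
Since $\lambda_\ell$ vanishes outside $\cN'$, H\"older's inequality yields
\[
\frac1j\int\eta^2\sqrt{\lambda_\ell}\le\frac{\cV^{3/4}}j\Big(C\int\eta^2\lambda_\ell^2\Big)^{1/4}
\lessapprox\Theta_\ell^{1/4}j^{-1/8}\Big(\frac\cV j+\gamma_\ell^2\cV+\cD\Big).
\]
The prefactor is at most $\omega^{-A_0/8}$. So for large $A_0$, the term with $\cD$ is absorbed when we combine \eqref{eq:step1}, \eqref{eq:step2} and \eqref{eq:step3}. We arrive at
\[
W_{j-1}(\chi^\ell)\le\kappa^{d-1}W_j(\chi^{\ell-1})+\tO\big(\Theta_\ell^{1/4}j^{-9/8}+\gamma_\ell j^{-1/2}+\gamma_\ell^2\big)\cV .
\]
The lemma follows from $\kappa^{d-1}=(1-1/j)^{(d-1)/2}+O(j^{-2})$ and \eqref{eq:V}.
\end{proof}

The monotonicity formula applies only at scales larger than the density it is meant to bound. The last step of the next proof removes this circularity.

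\begin{proof}[Proof of Proposition \ref{prop:density}]
Choose $\ell_*\in\mathcal I$ to maximize $\Theta_\ell k_\ell^{(d-1)/2}$. Put $k=k_{\ell_*}$, $\Theta=\Theta_{\ell_*}$ and $\Theta_*=(kh)^{-(d-1)/2}$. It suffices to show $\Theta\lessapprox\Theta_*$. Note that $kh\le\omega^{-2A}$, because $\gamma_\ell^2\ge h$. If $k\le10$, the claim follows from \eqref{eq:basic}.

Otherwise let $\ell_0=\ell_*-\lfloor k/2\rfloor$. By maximality, $\Theta_\ell\lesssim\Theta$ for $\ell_0\le\ell\le\ell_*$. We claim that for all $x_0\in M$,
\begin{equation}\label{eq:large}
|\cN_{\ell_*}\cap B_r(x_0)|\lessapprox\Theta_*r^{d-1}\qquad\text{for }r\ge r_0:=\omega^A\Theta .
\end{equation}
For $r\ge\sqrt k$ this is \eqref{eq:basic}. For $r_0\le r\le\sqrt k$, set $g_\ell=\cG_{r^2+\ell_*-\ell}(\chi^\ell)$. By \eqref{eq:basic}, both $g_{\ell_0-2}$ and $g_{\ell_0-1}$ are $\lessapprox\Theta_*$. For large $A$, Lemma \ref{lem:mono} applies to every $\ell$ with $\ell_0\le\ell<\ell_*$. By the Cauchy--Schwarz inequality, its error coefficients sum to at most
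\[
\omega^C\big((\Theta/r)^{1/4}+\omega^{1/2-A}+\omega^{-2A}\big),
\]
with $C$ independent of $A$. We fix $A$ so large that this is at most $\frac12$. Summing the inequalities gives $g_{\ell_*-1}\lessapprox\Theta_*$. Now \eqref{eq:large} follows from the second bound in \eqref{eq:layer}.

For $1\le r\le r_0$ we interpolate between \eqref{eq:large} and the volume of the ball:
\[
|\cN_{\ell_*}\cap B_r(x_0)|\lessapprox\big(\Theta_*r_0^{d-1}\big)^{1/d}\big(r^d\big)^{(d-1)/d}.
\]
Altogether $\Theta\lessapprox\Theta_*+\Theta_*^{1/d}\Theta^{(d-1)/d}$, and hence $\Theta\lessapprox\Theta_*$.
\end{proof}

\end{document}
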